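# A SHORT PROOF OF THE CHIANTINI–SERNESI THEOREM ON NODAL CURVES

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

This paper gives a short proof, using only divisors, of the theorem of Chiantini and Sernesi on families of nodal curves on a surface of general type.

By a classical result of Severi ([Se]), the irreducible plane curves of given degree with $\delta$ nodes form a smooth family of codimension $\delta$ in their linear system. On a surface of general type the corresponding family $\mathcal V_{C,\delta}\subset|C|$ can be singular or too large. The main result of [CS], theorem 2.2 there, excludes this in a range which is sharp on quintic surfaces:

**Theorem 2.1.** *Let $S$ be a surface with $K_S$ ample. Let $C\equiv pK_S$, with $p\in\mathbf Q$ and $p\ge2$, be an irreducible curve whose singularities are exactly $\delta\ge1$ nodes. Suppose that one of the following holds:*

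*(a) $\delta<\frac{p(p-2)}4K_S^2$;*

*(b) $\delta<\frac{(p-1)^2}4K_S^2$, $p$ is an odd integer, and $K_S$ generates the Néron–Severi group of $S$.*

*Then the nodes impose independent conditions on $|C|$, and $\mathcal V_{C,\delta}$ is smooth of codimension $\delta$ at $C$.*

(In [CS] it is also assumed that $|C|$ has a smooth member; we will not need this.)

The proof in [CS] follows Reider's method, as do its generalizations in [GLS], [F] and [K]. From a minimal dependent set of $k$ nodes one constructs a rank two bundle and destabilizes it by Bogomolov's theorem. A maximal destabilizing subsheaf and a Chern class computation then give a curve $\Delta$ through these nodes with
$$\Delta(C-K_S-\Delta)\le k.\tag{$*$}$$
Miyaoka [M] and Sakai [Sa] showed how to reach such inequalities without bundles (see also [E], [YZ]). One takes a Zariski decomposition $P+N$ on a blow-up and applies a vanishing theorem to $P$. One then removes components from $\lfloor N\rfloor$ one at a time, preserving the vanishing, and computes with the divisor that remains.

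Our observation is that a curve satisfying $(*)$ is not needed at all. We keep the first step of Miyaoka and Sakai and use $\lfloor N\rfloor$ as it stands. The identity $(P-N)^2=(P+N)^2$ shows that its image in $S$ has too small a degree to contain all the nodes, and a node which it misses is separated from the others by vanishing. Cases (a) and (b) come from the same inequality. Apart from the basic theory of surfaces, the only result we take on trust is Ramanujam's form of Kodaira vanishing for line bundles.

The individual tools are known. The use of the positive cone is that of [M] and [Sa]. Separating a point which lies off the integral part of a $\mathbf Q$-divisor is a standard device (see [L]). The computation by which we combine the index theorem with Bézout's theorem is the one carried out in [F] for the curve $\Delta$. What we claim is the shorter route.

There are three sections. Section 1 collects the known facts we need, with short proofs of the two lemmas on divisors. Section 2 contains the proof of the theorem. In section 3 the same argument gives the bounds of [CS] for geometric linear normality.

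The ground field is $\mathbf C$. Surfaces are smooth, connected and projective, irreducible curves are reduced, and $\equiv$ denotes numerical equivalence. The round-down $\lfloor\ \rfloor$ and round-up $\lceil\ \rceil$ of a $\mathbf Q$-divisor are taken coefficient by coefficient.

## 1. PRELIMINARIES

A finite set $Z\subset S$ *imposes independent conditions* on $|L|$ if the restriction map $H^0(S,L)\to H^0(Z,L|_Z)$ is surjective.

The *Severi variety* $\mathcal V_{C,\delta}$ parametrizes the irreducible curves of $|C|$ whose singularities are exactly $\delta$ nodes. Let $C=\{f=0\}$ be one of them. Write the nearby curves of $|C|$ as $\{f+g=0\}$, with $g$ in a complement of $\mathbf Cf$ in $H^0(S,\mathcal O_S(C))$. In a local trivialization at a node $z$, the function $f+g$ has a unique critical point near $z$. Its critical value $c_z(g)$ is holomorphic in $g$, with linear part $g(z)$. Near $C$ the scheme $\mathcal V_{C,\delta}$ is defined by the $\delta$ equations $c_z=0$. So the implicit function theorem gives:

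**(1.1)** *If the nodes of $C$ impose independent conditions on $|C|$, then $\mathcal V_{C,\delta}$ is smooth of codimension $\delta$ at $C$.*

Now let $Y$ be any surface. By the Hodge index theorem the real numerical classes of positive square form two opposite convex cones, and two such classes lie in the same cone exactly when their product is positive. The *positive cone* is the one containing the ample classes. It contains every nef class of positive square, and
$$AB\ge\sqrt{A^2B^2}\qquad\text{for }A,B\text{ in the positive cone.}\tag1$$
By Riemann–Roch, a $\mathbf Q$-divisor in the positive cone is numerically equivalent to an effective one ([H], V.1.8).

We need only the following part of Zariski's decomposition theorem. The proof is Bauer's ([B]).

**Lemma 1.2** (Zariski). *A divisor $D$ in the positive cone can be written as a sum $D=P+N$ of $\mathbf Q$-divisors, with $P$ nef, $P^2>0$, $N\ge0$ and $PN=0$.*

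*Proof.* Take an ample $\mathbf Q$-divisor $A$ so small that $D-A$ is in the positive cone, and write $D\equiv A+G$ with $G\ge0$. If $0\le N\le G$, then $D-N\equiv A+(G-N)$ is nef as soon as it has non-negative degree on the components of $G$. Hence the real divisors $N$ with $0\le N\le G$ and $D-N$ nef form a compact rational polytope, which contains $G$.

Choose a vertex $N$ at which the sum of the coefficients is minimal, and put $P=D-N$. Then $P^2\ge PA\ge A^2>0$. If a component $\Gamma$ of $N$ had $P\Gamma>0$, then $P+\varepsilon\Gamma$ would be nef for small $\varepsilon>0$, contrary to minimality. Thus $PN=0$. ∎

The vanishing theorem we quote is the following.

**Theorem 1.3** (Ramanujam [R]). *If $M$ is a nef divisor on a surface $Y$, with integer coefficients and $M^2>0$, then $H^1(Y,\mathcal O_Y(-M))=0$.*

A covering extends it to $\mathbf Q$-divisors.

**Lemma 1.4** (Miyaoka [M]). *If $P$ is a nef $\mathbf Q$-divisor on $Y$ with $P^2>0$, then $H^1(Y,K_Y+\lceil P\rceil)=0$.*

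*Proof.* Choose $m>0$ with $mP$ integral, and local equations $\varphi_i\in\mathbf C(Y)$ of $mP$ on a finite open cover of $Y$. Adjoining the roots $\varphi_i^{1/m}$ gives a Galois extension of $\mathbf C(Y)$. Let $\pi:Y'\to Y$ be the minimal desingularization of the normalization of $Y$ in this extension; the Galois group acts on $Y'$. The divisor $\pi^*P$ has local equations $\varphi_i^{1/m}$, so it is integral. By theorem 1.3 and the Leray sequence,
$$H^1(Y,\pi_*\mathcal O_{Y'}(-\pi^*P))\subset H^1(Y',\mathcal O_{Y'}(-\pi^*P))=0.$$

Over any open subset of $Y$, a function $g\in\mathbf C(Y)$ satisfies $\operatorname{div}\pi^*g\ge\pi^*P$ if and only if $\operatorname{div}g\ge P$, that is, $\operatorname{div}g\ge\lceil P\rceil$. So $\mathcal O_Y(-\lceil P\rceil)$ is the invariant part of $\pi_*\mathcal O_{Y'}(-\pi^*P)$, hence a direct summand. Its $H^1$ therefore vanishes, and we conclude by Serre duality. ∎

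## 2. NODES ON SURFACES OF GENERAL TYPE

**Theorem 2.1.** *Let $K_S$ be ample and let $C\equiv pK_S$, $p\ge2$, be an irreducible curve whose singularities are exactly $\delta\ge1$ nodes. Under condition (a) or (b) of the introduction, the nodes impose independent conditions on $|C|$, and $\mathcal V_{C,\delta}$ is smooth of codimension $\delta$ at $C$.*

In view of (1.1), this follows by taking $H=K_S$ in the next statement.

**Proposition 2.2.** *Let $H$ be an ample divisor on a surface $S$. Let $C\equiv pH$, $p\ge2$, be an irreducible curve, and let $Z$ be a set of $k\ge1$ singular points of $C$. Put $u=4k/H^2$, and suppose that either*

*(a) $u<p(p-2)$, or*

*(b) $u<(p-1)^2$, $p$ is an odd integer, and $H$ generates the Néron–Severi group.*

*Then $Z$ imposes independent conditions on $|L|$, where $L=K_S+C-H$.*

*Proof.* The hypotheses pass to nonempty subsets of $Z$. So, by induction on $k$, it is enough to find a section of $L$ which is nonzero at exactly one point of $Z$.

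Let $\mu:Y\to S$ be the blow-up of $Z$, with exceptional divisor $E=\sum_{z\in Z}E_z$, and put
$$D=\mu^*(C-H)-2E.$$
We have $D^2=((p-1)^2-u)H^2>0$ and $D\cdot\mu^*H=(p-1)H^2>0$, so $D$ is in the positive cone. Write $D=P+N$ as in lemma 1.2, and put
$$F=\mu_*\lfloor N\rfloor,\qquad x=FH/H^2.$$

*Step 1: $F$ misses a point of $Z$.* Since $PN=0$, the class $D-2N=P-N$ has square $D^2>0$, and its product with $P$ is $P^2>0$. It is therefore in the positive cone. Apply (1) to $D-2N$ and $\mu^*H$. As $N\cdot\mu^*H\ge FH$, we get
$$p-1-2x\ \ge\ \sqrt{(p-1)^2-u}\ >0.\tag2$$
In particular $x<p$, so $C$ is not a component of $F$.

Suppose that $F$ contains $Z$. Since $C$ is singular at each point of $Z$, Bézout's theorem gives $CF\ge2k$, that is, $2x\ge u/p$. Substituting in (2) and squaring, we obtain $(p-1-u/p)^2\ge(p-1)^2-u$, which simplifies to $u\ge p(p-2)$. Altogether,
$$p-2\ \le\ u/p\ \le\ 2x\ <\ p-1.$$
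The first inequality contradicts (a). In case (b) $x$ is an integer, so $2x=p-2$, which is impossible as $p$ is odd. Hence some $z\in Z$ does not lie on $F$.

*Step 2: $z$ is separated from the other points.* Put $T=E+\lfloor N\rfloor$. From $K_Y=\mu^*K_S+E$ and $\lceil P\rceil=D-\lfloor N\rfloor$ we get $K_Y+\lceil P\rceil=\mu^*L-T$. So by lemma 1.4 the restriction map
$$H^0(S,L)=H^0(Y,\mu^*L)\longrightarrow H^0(T,\mu^*L|_T)$$
is surjective. Since $z\notin F$, the curve $E_z$ is the support of a connected component of the scheme $T$, and $\mu^*L$ is trivial in a neighbourhood of it. Take a section over $T$ which is a generator on this component and zero on the others. It lifts to a section of $L$ which is nonzero at $z$ and vanishes on $Z\setminus\{z\}$. ∎

**Remark 2.3.** The examples of [CS] show where the argument stops. In example 4.1 and remark 4.3 of that paper $p=2m$, and the nodes are the complete intersection of a curve $\Gamma\in|(m-1)H|$ with a curve of $|mH|$, so that $u=p(p-2)$. Here one can take for $N$ the strict transform of $\Gamma$, and $P$ is then numerically half the strict transform of $C$. Equality holds in (2), and $F=\Gamma$ passes through every node.

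## 3. AN APPLICATION: GEOMETRIC LINEAR NORMALITY

Let $C\subset\mathbf P^3$ be a non-degenerate irreducible curve, with normalization $\nu:\tilde C\to C$. Following [CS], we call $C$ *geometrically linearly normal* if $h^0(\tilde C,\nu^*\mathcal O_C(1))=4$. Taking for $H$ a plane section in proposition 2.2, we recover theorem 3.5 and proposition 3.6 of [CS].

**Proposition 3.1.** *Let $S\subset\mathbf P^3$ be a smooth surface of degree $d\ge2$, with plane section $H$. Let $C\in|nH|$, $n\ge2$, be an irreducible curve whose singularities are exactly $\delta\ge1$ nodes. Suppose that either $\delta<nd(n-2)/4$, or else $\delta<d(n-1)^2/4$, $n$ is odd and $H$ generates $\operatorname{Pic}S$. Then $C$ is geometrically linearly normal.*

*Proof.* Let $Z$ be the set of nodes, and consider the exact sequence
$$0\to(\nu_*\omega_{\tilde C})(-1)\to\omega_C(-1)\to\mathcal O_Z\to0.$$
By adjunction $\omega_C(-1)$ is the restriction of $\mathcal O_S(K_S+C-H)$, so by proposition 2.2 the map to $\mathcal O_Z$ is surjective on global sections. The first two sheaves therefore have the same $h^1$. By duality $h^0(\tilde C,\nu^*\mathcal O_C(1))=h^0(C,\mathcal O_C(1))$, and this equals $4$ because $C$ is a non-degenerate complete intersection. ∎
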